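\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Eternal solutions to a singular diffusion equation with critical
gradient absorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $2N/(N+1)<p<2$ and $\mu=p/(2-p)$, Iagar and Lauren\c{c}ot proved that the
equation
\[
\partial_t u-\Delta_p u+|\nabla u|^{p/2}=0
\]
has positive eternal solutions $e^{-\mu\beta t}f(|x|e^{-\beta t})$ exactly when
$\beta>0$ does not exceed a threshold $\beta_*$. The profile decays like $r^{-\mu}$ at
the threshold and like $r^{-\mu}(\log r)^{\mu+1}$ below it. A short and
self-contained proof of their theorem, including the exact constants, is given here.
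It uses only first-order differential inequalities for a planar system, and it also
shows that $N\le(\mu-N)^2\beta_*\le(\mu+N)/2$.
\end{abstract}

\section{Introduction}\label{sec.intro}

Nonnegative solutions of a diffusion equation in $\real^N$ usually either decay like a
power of time or disappear in finite time. Exponential decay belongs to the exponents
separating these two regimes. For the $p$-Laplacian equation
$\partial_t u=\Delta_p u$, the separating exponent is $p_c=2N/(N+1)$, and at this
exponent every exponential rate is realized by a self-similar solution
\cite{ISV,Va}. When $p_c<p<2$ and an absorption term $|\nabla u|^q$ is added, the
same role is played by $q=p/2$. Indeed, for rapidly decaying initial data, the decay is
algebraic if $q>p/2$ and exponential if $q=p/2$, while extinction occurs if $q<p/2$
\cite{IL12}.

This note deals with the borderline equation
\begin{equation}\label{pde}
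\partial_t u-\Delta_p u+|\nabla u|^{p/2}=0,\qquad (t,x)\in\real\times\real^N,
\end{equation}
where
\[
N\ge1,\qquad \frac{2N}{N+1}<p<2,\qquad\text{so that}\qquad \mu:=\frac{p}{2-p}>N .
\]
Looking for solutions $e^{-\mu\beta t}f(|x|e^{-\beta t})$ with $\beta>0$, and using a
translation in time to normalize $f(0)$, one arrives at the problem
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\displaystyle (|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+\beta(\mu f+rf')
-|f'|^{p/2}=0,\\[8pt]
f(0)=1,\qquad f'(0)=0 .
\end{array}\right.
\end{equation}
Its maximal solution is denoted by $f(\cdot;\beta)$. Iagar and Lauren\c{c}ot
\cite{IL13} discovered that only a bounded range of $\beta$ gives positive profiles.
The following statement consists of their Theorem~1.1, their complementary result for
$\beta>\beta_*$, and the estimate \eqref{bounds}, which is not in \cite{IL13}.

\begin{theorem}\label{th.main}
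There is $\beta_*>0$ such that, for $\beta\in(0,\beta_*]$, the solution
$f(\cdot;\beta)$ to \eqref{ode} belongs to $C^1([0,\infty))$ and is positive and
decreasing. Moreover:
\begin{itemize}
\item[(i)] $r^\mu f(r;\beta_*)\to w^*:=(\mu-N)^{2/(2-p)}/\mu$ as $r\to\infty$.
\item[(ii)] If $0<\beta<\beta_*$, then
$r^\mu f(r;\beta)\sim(K_\infty(\beta)\log r)^{\mu+1}$ as $r\to\infty$, with
$K_\infty(\beta):=\mu^{p/2}/((\mu+1)\beta)$.
\item[(iii)] If $\beta>\beta_*$, then $f(\cdot;\beta)$ has a first zero
$R(\beta)\in(0,\infty)$, and $f'(R(\beta);\beta)<0$.
\end{itemize}
For $\beta\in(0,\beta_*]$ and $t_0\in\real$,
\[
U_{\beta,t_0}(t,x):=e^{-\mu\beta(t+t_0)}f\big(|x|e^{-\beta(t+t_0)};\beta\big),
\qquad (t,x)\in\real\times\real^N,
\]
is a positive self-similar solution to \eqref{pde}, integrable in $x$ for every $t$.
Finally,
\begin{equation}\label{bounds}
\beta_-:=\frac{N}{(\mu-N)^2}\ \le\ \beta_*\ \le\
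\beta_+:=\frac{\mu+N}{2(\mu-N)^2}.
\end{equation}
\end{theorem}

Since $\beta_+/\beta_-\to1$ as $p\to p_c$, the bounds \eqref{bounds} are sharp in this
limit.

The proof in \cite{IL13}, the only earlier one of which we are aware, studies the
second-order equation solved by $w=r^\mu f$. It relies on a high-order expansion at
$r=0$, a gradient estimate for the parabolic equation, a maximum principle for the
equation linearized in $\beta$, and known results on the limit problem
$\beta\to\infty$. It then passes to a first-order equation with $w$ as independent
variable, constructs several subsolutions and supersolutions, and obtains the
uniqueness of the threshold from the blow-up of a derivative with respect to $\beta$.

Here $w$ is paired with the rescaled flux $y=r^{\mu-1}|f'|^{p-1}$, and three
observations replace these tools. First, $y-\beta w$ increases until $y$ reaches its
equilibrium value, which is enough to classify all orbits. Second, when $y$ is taken as
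independent variable, the gap between two orbits approaching the equilibrium would
have to grow, and this gives the uniqueness of the threshold. Third, beyond the
equilibrium one has $ry'=O(y)$, and the logarithmic behavior can then be read off the
system.

Several ingredients come from earlier work. The function $w$ and the shooting argument
with three sets of parameters are used in \cite{IL13}, following \cite{CQW}, and the
ordering of orbits with respect to $\beta$ by means of a first-order equation also
appears in \cite{IL13}. The pair $(w,y)$ is the Emden--Fowler type change of variables
used by Bidaut-V\'eron \cite{BV} for the $p$-Laplacian equation without absorption.
For $p-1<q<p/2$, Iagar and Lauren\c{c}ot \cite{IL24} convert the profile equation into
a three-dimensional autonomous system. Phase planes have been applied to eternal
solutions of weighted reaction-diffusion equations in \cite{IS}, where a monotonicity
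argument gives a unique connection between saddles, and in \cite{ILS}, where a center
manifold gives a logarithmic correction. Comparing orbits as graphs and using straight
lines as barriers are classical devices in the theory of travelling fronts
\cite{FM,HR}. No result from these papers is used below.

The planar system is derived in Section~\ref{sec.system}. Section~\ref{sec.sets}
classifies its orbits and locates the threshold. Section~\ref{sec.asympt} identifies
the logarithmic behavior and completes the proof of Theorem~\ref{th.main}.

\section{A planar system for $f(\cdot;\beta)$}\label{sec.system}

Set
\[
a:=\mu-N>0,\qquad m:=\frac1{p-1},\qquad k:=\frac{p}{2(p-1)} .
\]
Then $1<k<m$ and
\begin{equation}\label{exponents}
(\mu-1)m=\mu+1,\qquad (\mu-1)k=\mu,\qquad m-1=2(k-1),\qquad \frac km=\frac p2 .
\end{equation}
In terms of $g:=-|f'|^{p-2}f'$, problem \eqref{ode} becomes
\begin{equation}\label{fg}
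f'=-|g|^{m-1}g,\qquad
g'+\frac{N-1}{r}\,g=G:=\beta\big(\mu f-r|g|^{m-1}g\big)-|g|^k,
\end{equation}
with $f(0)=1$ and $g(0)=0$. Equivalently,
\[
f(r)=1-\int_0^r(|g|^{m-1}g)(\rho)\,d\rho,\qquad
g(r)=\int_0^r\Big(\frac\rho r\Big)^{N-1}G(\rho)\,d\rho .
\]
The kernel is bounded by $1$ and the nonlinearities are $C^1$, so Picard iteration and
Gronwall's lemma apply as for a regular Cauchy problem. There is a unique maximal
solution $(f,g)$, it can be continued as long as it stays bounded, and it depends
continuously on $\beta$, uniformly on each compact interval $[0,r_1]$ on which it
exists. The second integral equation gives $g(r)/r\to\beta\mu/N$ as $r\to0$. By
\eqref{fg}, both $f$ and $g$ are therefore $C^1$ up to $r=0$.

Now put
\[
s:=\log r,\qquad w(s):=r^\mu f(r),\qquad y(s):=r^{\mu-1}g(r),
\]
and let a dot denote $d/ds$. As long as $y>0$, \eqref{exponents} and \eqref{fg} give
\begin{equation}\label{system}
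\dot w=\mu w-y^m,\qquad \dot y=\beta\dot w+\psi(y),\qquad
\text{where }\ \psi(y):=ay-y^k .
\end{equation}
The behavior at $r=0$ translates into
\begin{equation}\label{start}
w(s)\sim e^{\mu s},\qquad y(s)\sim\frac{\beta\mu}{N}\,e^{\mu s}
\qquad\text{as } s\to-\infty .
\end{equation}
The function $\psi$ is positive on $(0,y^*)$ and negative on $(y^*,\infty)$, where
$y^*:=a^{1/(k-1)}$. Since $(y^*)^m=\mu w^*$, the point $(w^*,y^*)$ is an equilibrium of
\eqref{system} for every $\beta$.

\section{The sets $A$, $B$, and $C$}\label{sec.sets}

\subsection{Classification of the orbits}

By \eqref{start}, the orbit starts in the half-strip $\{w>0,\ 0<y<y^*\}$. Let
$(-\infty,s_0)$, with $s_0=s_0(\beta)\le\infty$, be the largest interval of this form
on which it exists and stays there.

\begin{lemma}\label{lem.three}
For each $\beta>0$, exactly one of the following alternatives holds.
\begin{itemize}
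\item[(A)] $s_0<\infty$, $w(s_0)=0$, $\dot w(s_0)<0$, and $0<y(s_0)<y^*$.
\item[(B)] $s_0=\infty$, $\dot w>0$ on $\real$, and $(w,y)\to(w^*,y^*)$ as
$s\to\infty$.
\item[(C)] $s_0<\infty$, $y(s_0)=y^*$, $\dot y(s_0)>0$, and $w(s_0)>w^*$.
\end{itemize}
Let $A$, $B$, and $C$ be the corresponding sets of values of $\beta$. Then $A$ and $C$
are open.
\end{lemma}

\begin{proof}
On $(-\infty,s_0)$, the function $y-\beta w$ has derivative $\psi(y)>0$, and it tends
to zero as $s\to-\infty$. It is therefore positive and increasing. Hence
$0<\beta w<y<y^*$, so the orbit is bounded on $(-\infty,s_0)$. Also, $y>y-\beta w$
stays away from zero as $s\to s_0$.

Assume that $s_0<\infty$. The solution then continues beyond $s_0$, with $y(s_0)>0$.
If $y(s_0)<y^*$, then $w(s_0)=0$ and $\dot w(s_0)=-y(s_0)^m<0$, which is (A). If
$y(s_0)=y^*$, then
\[
0\le\dot y(s_0)=\beta\mu\,(w(s_0)-w^*).
\]
The inequality is strict because an equilibrium cannot be reached in finite time. This
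is (C).

Assume now that $s_0=\infty$. The bounded increasing function $y-\beta w$ converges.
Its derivative $\psi(y)$ is thus integrable, and is Lipschitz continuous in $s$ by
\eqref{system}, so it tends to zero. As $y$ stays away from zero, $y\to y^*$.
Consequently $w$ has a finite limit $\ell$, and $\dot w\to\mu(\ell-w^*)$ forces
$\ell=w^*$. Next, at any zero of $\dot w$ we have
\[
w=y^m/\mu<w^*,\qquad \ddot w=-my^{m-1}\psi(y)<0 .
\]
After such a point $\dot w$ would remain negative, and $w$ could not tend to $w^*$.
Thus $\dot w$ never vanishes, and (B) follows.

Finally, if $\beta\in A$, there is $s_1>s_0$ such that $w(s_1)<0$ and
$\sup_{s\le s_1}y(s)<y^*$. These inequalities persist for nearby parameters, for which
they exclude (B) and (C). If $\beta\in C$, there is $s_1>s_0$ such that $y(s_1)>y^*$
and $\min_{[0,e^{s_1}]}f>0$. These inequalities also persist, and they exclude (A)
and (B).
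\end{proof}

\subsection{Uniqueness in the set $B$}

\begin{lemma}\label{lem.unique}
The set $B$ has at most one element.
\end{lemma}

\begin{proof}
Suppose that $\beta_1<\beta_2$ both belong to $B$. Along each of the two orbits,
$\dot w>0$ and hence $\dot y>0$ by \eqref{system}. The orbits are thus graphs
$w=W_i(y)$ over $(0,y^*)$, with $\mu W_i(y)>y^m$ and
\begin{equation}\label{graph}
\frac1{W_i'(y)}=\beta_i+\frac{\psi(y)}{\mu W_i(y)-y^m},\qquad i=1,2 .
\end{equation}
By \eqref{start}, $W_i(y)\sim Ny/(\mu\beta_i)$ as $y\to0$, so $W_1>W_2$ near $0$.
Since $\psi>0$ on $(0,y^*)$, \eqref{graph} shows that $W_1'>W_2'$ wherever
$W_1\ge W_2$. Therefore $W_1-W_2$ is positive and increasing on all of $(0,y^*)$. This
is impossible, since $W_1$ and $W_2$ both tend to $w^*$ as $y\to y^*$.
\end{proof}

\subsection{Identification of the three sets}

The segment joining the origin to $(w^*,y^*)$ is a barrier both for small and for large
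$\beta$. Recall that $\beta_\pm$ are defined in \eqref{bounds}.

\begin{lemma}\label{lem.barrier}
If $\beta<\beta_-$, then $\beta\notin A$. If $\beta>\beta_+$, then $\beta\notin C$.
\end{lemma}

\begin{proof}
Let $\lambda:=y^*/w^*=\mu/a^2$ and $L:=y-\lambda w$. By \eqref{start},
\[
e^{-\mu s}L(s)\longrightarrow\frac\mu N(\beta-\beta_-)\qquad\text{as } s\to-\infty .
\]
At a zero of $L$ in $(-\infty,s_0)$ we have $\mu w=a^2y$. Writing
$Y:=y^{k-1}\in(0,a)$ and using \eqref{exponents}, we find there
$\dot w=y(a^2-Y^2)>0$ and $\psi(y)=y(a-Y)$, whence
\[
\dot L=\Big(\beta-\lambda+\frac1{a+Y}\Big)\dot w,
\qquad\text{with}\qquad
\beta_-=\lambda-\frac1a<\lambda-\frac1{a+Y}<\lambda-\frac1{2a}=\beta_+ .
\]
If $\beta<\beta_-$, then $L$ is initially negative and $\dot L<0$ at any zero. So $L<0$
on $(-\infty,s_0)$, which excludes (A), where $L(s_0)=y(s_0)>0$. If $\beta>\beta_+$,
the same argument gives $L>0$ on $(-\infty,s_0)$. This excludes (C), where
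$L(s_0)=\lambda(w^*-w(s_0))<0$.
\end{proof}

\begin{proposition}\label{prop.sets}
There is $\beta_*\in[\beta_-,\beta_+]$ such that
\[
C=(0,\beta_*),\qquad B=\{\beta_*\},\qquad A=(\beta_*,\infty).
\]
\end{proposition}

\begin{proof}
As $A$ and $C$ are open and disjoint, any interval in $(0,\infty)$ which does not meet
$B$ lies in one of them. By Lemma~\ref{lem.barrier}, $(0,\infty)$ lies in neither.
Hence $B$ is not empty, and $B=\{\beta_*\}$ by Lemma~\ref{lem.unique}. Applying the
same remark and Lemma~\ref{lem.barrier} to $(0,\beta_*)$ and $(\beta_*,\infty)$ shows
that the former lies in $C$ and the latter in $A$. Lemma~\ref{lem.barrier} then gives
$\beta_-\le\beta_*\le\beta_+$.
\end{proof}

\section{Behavior of $f(\cdot;\beta)$ as $r\to\infty$}\label{sec.asympt}

\subsection{Logarithmic behavior for $\beta\in C$}

\begin{lemma}\label{lem.log}
If $\beta\in C$, then $w$ and $y$ are defined and positive on $\real$, and
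$w(s)\sim(K_\infty(\beta)s)^{\mu+1}$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $(s_0,s_1)$ be the largest interval to the right of $s_0$ on which the solution
exists and $\dot y>0$. There $y>y^*$, so that
\[
\psi'(y)=a-ky^{k-1}\le\frac{\psi(y)}{y}<0 .
\]
We rewrite \eqref{system} as
\begin{equation}\label{recover}
\beta\dot w=\dot y-\psi(y),\qquad \mu w=y^m+\dot w .
\end{equation}
In particular, $\dot w>0$ and $w>0$ on $(s_0,s_1)$. Differentiating the equation for
$y$ and using \eqref{recover}, we obtain
\begin{equation}\label{second}
\ddot y-\mu\dot y=\big(\psi'(y)-\beta my^{m-1}\big)\dot y-\mu\psi(y)
\le\frac{\psi(y)}{y}\,(\dot y-\mu y)\qquad\text{on } (s_0,s_1).
\end{equation}
Thus $\dot y-\mu y$ decreases wherever it is positive, and there is a constant $M\ge0$
such that
\begin{equation}\label{linear}
0<\dot y\le\mu y+M\qquad\text{on } (s_0,s_1).
\end{equation}

If $s_1$ were finite, \eqref{linear} and \eqref{recover} would bound $y$ and $w$ on
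$(s_0,s_1)$. The solution would continue beyond $s_1$, with $\dot y(s_1)=0$ and
$\ddot y(s_1)\le0$. But the equality in \eqref{second} gives
$\ddot y(s_1)=-\mu\psi(y(s_1))>0$. Hence $s_1=\infty$.

Similarly, if $y$ were bounded, then $w$ would be bounded by \eqref{linear} and
\eqref{recover}, whereas $\beta\dot w\ge-\psi(y(s_0+1))>0$ for $s\ge s_0+1$. Hence
$y\to\infty$ as $s\to\infty$.

Since $1<k<m$, it now follows from \eqref{linear} and \eqref{recover} that
\[
\beta\dot w=y^k+O(y)\sim y^k,\qquad \mu w=y^m+O(y^k)\sim y^m .
\]
As $k/m=p/2$, this means that $\beta\dot w\sim(\mu w)^{p/2}$. Recalling that
$1-p/2=1/(\mu+1)$, we conclude that
\[
\frac{d}{ds}\,w^{1/(\mu+1)}=\frac{\dot w}{(\mu+1)\,w^{p/2}}
\longrightarrow\frac{\mu^{p/2}}{(\mu+1)\beta}=K_\infty(\beta),
\]
and an integration ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}

Let $\beta_*$ be given by Proposition~\ref{prop.sets}, so that \eqref{bounds} holds.
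Recall that $f(r)=r^{-\mu}w(\log r)$ and $g(r)=r^{1-\mu}y(\log r)$. For
$\beta=\beta_*$, alternative (B) shows that $f$ and $g$ are defined and positive on
$(0,\infty)$, and it gives~(i). For $\beta<\beta_*$, Lemma~\ref{lem.log} gives the same
positivity and~(ii). In both cases $f'=-g^m<0$ on $(0,\infty)$. For $\beta>\beta_*$,
alternative (A) gives~(iii) with $R(\beta)=e^{s_0}$.

It remains to consider $U:=U_{\beta,t_0}$ for $\beta\le\beta_*$. Since $\mu>N$, (i) and
(ii) show that $U(t,\cdot)\in L^1(\real^N)$. Put $\tau:=t+t_0$ and
$r:=|x|e^{-\beta\tau}$. The functions $f$ and $g$ belong to $C^1([0,\infty))$ and
$f'(0)=g(0)=0$. Therefore both $U$ and its flux
\[
|\nabla U|^{p-2}\nabla U=-e^{-(\mu-1)\beta\tau}\,g(r)\,\frac{x}{|x|}
\]
are $C^1$ on $\real\times\real^N$, including at $x=0$, where the flux vanishes. For
$x\ne0$, \eqref{fg} gives
\[
\partial_tU-\Delta_pU+|\nabla U|^{p/2}
=e^{-\mu\beta\tau}\Big[-\beta(\mu f+rf')+g'+\frac{N-1}{r}\,g+g^k\Big]=0 .
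\]
By continuity, \eqref{pde} holds at every point of $\real\times\real^N$, and hence also
in the sense of distributions. \qed

\end{document}
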